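\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\df}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\bs}{\bar{\sigma}}

\title{A Short Proof of the Langevin and Harmonic Map Heat Flow Limits\\ of Metropolis Spin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Metropolis--Hastings algorithm defines a random evolution of the XY and Heisenberg spin chains. Gao, Kirkpatrick, Marzuola, Mattingly and Newhall showed that it approaches the harmonic map heat flow in two steps: it converges trajectory-wise to a Langevin system as the proposals shrink, and that system converges to the heat flow as the lattice is refined and the temperature is lowered. We give short proofs of both steps. In the first, the drift is found from the symmetry of the proposal. In the second, the unit length of the spins gives a one-sided Lipschitz bound that depends only on the energy, and the error then obeys a linear inequality. For $N$ spins at inverse temperature $N^\gamma$ this argument works when $\gamma\ge5$, where the original requires $\gamma>13$. An appendix extends it to every $\gamma>1$.
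\end{abstract}

\tableofcontents

\section{Introduction}

The Metropolis--Hastings (M-H) algorithm \cite{Has} samples a Gibbs distribution by proposing random moves and rejecting some of those that raise the energy. When the moves are small, the rejections add up to a drift down the energy gradient. Gelfand and Mitter \cite{GM} proved weak convergence to a Langevin diffusion in Euclidean space of fixed dimension (see also \cite{Choi}). Limits in growing dimension were obtained in \cite{RGG,MPS}.

Gao, Kirkpatrick, Marzuola, Mattingly and Newhall \cite{GKMMN} proved trajectory-wise limits, out of equilibrium, for a periodic chain of $N$ spins $x_i\in\mathbb S^m$. The case $m=1$ is the XY model and $m=2$ is the classical Heisenberg model. The Hamiltonian is
\begin{equation}\label{eq:H}
 H(x)=N\sum_{i=1}^N|x_{i+1}-x_i|^2,
\end{equation}
and the Gibbs weight is $e^{-\beta H}$. Their main result has two parts. Theorem~2.1 of \cite{GKMMN} compares the M-H chain with the Stratonovich stochastic differential equation (SDE)
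\begin{equation}\label{eq:Strat}
 \df\sigma_i=P_{\sigma_i}\Delta_N\sigma_i\,\df t+\sqrt{N/\beta}\;P_{\sigma_i}\circ\df W_i,
\end{equation}
where $P_{\sigma_i}=I-\sigma_i\sigma_i^T$ and $\Delta_N\sigma_i=N^2(\sigma_{i+1}-2\sigma_i+\sigma_{i-1})$. Theorem~2.2 of \cite{GKMMN} compares \eqref{eq:Strat}, for $\beta=N^\gamma$ and large $N$, with the harmonic map heat flow
\begin{equation}\label{eq:PDE}
 \partial_tu=P_u\,\partial_\theta^2u,\qquad \theta\in\mathbb T=\mathbb R/\mathbb Z.
\end{equation}
We give simpler proofs of both parts. The statements and the coupling are those of \cite{GKMMN}. So is the plan of comparing an M-H step with an Euler step and then estimating an $L^2$ error up to a stopping time.

For the first part, \cite{GKMMN} computes the drift one tangent coordinate at a time from an exact Gaussian integral of \cite{MPS}, and then bounds five separate errors. We instead use the fact that a small move $v$ is rejected with probability $(g\cdot v)^++O(|v|^2)$, where $g=\beta\nabla H$. Since $v$ and $-v$ have the same law,
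\[
 \E[(g\cdot v)^+v]=\tfrac12\E[(g\cdot v)v].
\]
The drift of all the spins is thus read off from the covariance of $v$, with a single remainder $O(|v|^3)$.

This linearization is familiar from formal derivations \cite{KYMW}. The sequel \cite{GMMN} to \cite{GKMMN}, which again uses the Gaussian integral, remarks that a linearization gives the same answer. Rigorous expansions of the rejection probability appear for Metropolized Euler schemes in \cite{FHS}. Passing from one-step mean and mean-square errors to a global error is Milstein's method \cite{MT}, and it was applied to Metropolized integrators in \cite{BV}. Strong convergence on manifolds without a rejection step is treated in \cite{ZS}.

For the second part, \cite{GKMMN} rescales the error, derives a nonlinear integral inequality for it, and estimates the quadratic variation and the maximum of its martingale part. That argument also uses a pointwise bound, uniform in $N$, on the discrete gradient of the noiseless lattice solution. We use the identity
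\begin{equation}\label{eq:unit}
 (x_i-y_i)\cdot x_i=-(x_i-y_i)\cdot y_i=\tfrac12|x_i-y_i|^2\qquad\text{for unit vectors }x_i,y_i .
\end{equation}
It turns the whole nonlinear contribution into the energy density times the squared error. The resulting inequality is linear and involves only the energy, and the martingale disappears on taking one expectation. The same inequality proves the convergence of the finite difference scheme, for which \cite{GKMMN} refers to \cite{EW}.

Our Lemma~\ref{lem:mono} is a lattice counterpart of the $L^2$ estimates used to prove uniqueness for the Landau--Lifshitz--Gilbert equation \cite{Mel,BGJ,GH}. The way it uses one-dimensional interpolation follows \cite{BGJ,GH}.

Section~\ref{sec:results} defines the dynamics and states the two theorems. They are proved in Sections~\ref{sec:SDE} and~\ref{sec:PDE}, and Section~\ref{sec:conc} concludes. Appendix~\ref{app} lowers the exponent $\gamma$ further and is not needed for either theorem. Apart from textbook stochastic calculus, the only result we quote is the classical existence theorem for \eqref{eq:PDE}.

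\section{Main Results}\label{sec:results}

Fix $m\ge1$. Indices are taken modulo $N$, and configurations lie in $\M=(\mathbb S^m)^N\subset(\mathbb R^{m+1})^N$. We write $x\cdot y$ and $|x|$ for the Euclidean product and norm in any dimension. For lattice functions we set
\[
 \langle x,y\rangle=\frac1N\sum_ix_i\cdot y_i,\qquad \|x\|^2=\langle x,x\rangle,\qquad Dx_i=N(x_{i+1}-x_i).
\]
Then $H(x)=\|Dx\|^2$ and $\langle x,\Delta_Ny\rangle=-\langle Dx,Dy\rangle$.

For $x\in\M$, let $P_x$ act by $P_{x_i}$ on the $i$-th component. To cover both forms of the noise considered in \cite{GKMMN}, let $Q_x$ be either $P_x$ or, when $m=2$, the map $(w_i)\mapsto(x_i\times w_i)$. In both cases $Q_xQ_x^T=P_x$. Put
\[
 \eta=\frac N\beta,\qquad F(x)=P_x\Delta_Nx,\qquad B(x)=\sqrt\eta\,Q_x .
\]
Let $W$ be a standard Brownian motion in $(\mathbb R^{m+1})^N$. The equation $\df\sigma=F(\sigma)\df t+B(\sigma)\circ\df W$ has smooth vector fields tangent to the compact manifold $\M$. It therefore has a unique global solution in $\M$ from each starting point \cite[Section~1.2]{Hsu}. The columns $X_k$ of $Q_x$ satisfy $\sum_k(X_k\cdot\nabla)X_k=-mx$, so its It\^o form is
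\begin{equation}\label{eq:SDE}
 \df\sigma=b(\sigma)\,\df t+B(\sigma)\,\df W,\qquad b(x)=F(x)-\frac{m\eta}2\,x .
\end{equation}
For $m=2$ this is the It\^o equation written in \cite{GKMMN}.

\subsection{The Metropolis--Hastings step}

Let $h>0$ be the time step, called $\delta t$ in \cite{GKMMN}, and let $t_n=nh$. The proposal size is $\varepsilon=\sqrt{\eta h}$. Given the state $x=\sigma^n$, form the tangent vector
\begin{equation}\label{eq:v}
 v=v^n=B(\sigma^n)\big(W(t_{n+1})-W(t_n)\big).
\end{equation}
The proposal $y$ is given by either of the rules
\begin{equation}\label{eq:prop}
 y_i=\exp_{x_i}(v_i)=x_i\cos|v_i|+v_i\frac{\sin|v_i|}{|v_i|},\qquad\text{or}\qquad
 y_i=\frac{x_i+v_i}{|x_i+v_i|}=\frac{x_i+v_i}{\sqrt{1+|v_i|^2}} .
\end{equation}
Let $U_0,U_1,\dots$ be uniform on $[0,1]$, independent of each other and of $W$. Set $\sigma^{n+1}=y$ if
\[
 U_n\le\alpha:=1\wedge e^{-\beta(H(y)-H(x))},
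\]
and set $\sigma^{n+1}=x$ otherwise.

Let $\mathcal F_t$ be generated by $W$ up to time $t$ and by those $U_n$ with $t_{n+1}\le t$. Write $\E_n=\E[\,\cdot\,|\,\mathcal F_{t_n}]$. Then $W$ is an $(\mathcal F_t)$-Brownian motion and $\sigma^n$ is $\mathcal F_{t_n}$-measurable. Conditionally on $\mathcal F_{t_n}$, the vector $v^n$ is centered Gaussian with covariance $\eta hP_{\sigma^n}$.

\subsection{Convergence of the chain to the SDE system}

\begin{thm}[{\cite[Theorem 2.1]{GKMMN}}]\label{thm:1}
Start the chain and the solution $\sigma$ of \eqref{eq:SDE} at the same point of $\M$, and put $\bs(t)=\sigma^n$ for $t_n\le t<t_{n+1}$. For every $T>0$ there is $C=C(N,\beta,m,T)$ such that, for all $h>0$,
\[
 \E\Big[\sup_{0\le t\le T}\sum_{i=1}^N|\sigma_i(t)-\bs_i(t)|^2\Big]\le C\sqrt h .
\]
\end{thm}

\subsection{Convergence of the SDE system to the heat flow}

For every smooth $u_0:\mathbb T\to\mathbb S^m$, equation \eqref{eq:PDE} has a unique smooth solution $u:\mathbb T\times[0,\infty)\to\mathbb S^m$ with $u(\cdot,0)=u_0$ \cite{ES,Ott}. Its finite difference approximation is the following ordinary differential equation on $\M$:
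\begin{equation}\label{eq:ODE}
 \frac{\df\ts}{\df t}=F(\ts).
\end{equation}

\begin{thm}\label{thm:2}
Let $u_0$ be smooth with $\|u_0'\|_{L^2}\le\lambda$, where $\lambda$ is arbitrary. Let $\sigma$ and $\ts$ solve \eqref{eq:SDE} and \eqref{eq:ODE} with $\sigma_i(0)=\ts_i(0)=u_0(i/N)$. There is $C_0=C_0(\lambda,m)$ such that the following hold for all $N$ and all $T>0$.
\begin{enumerate}
\item[(a)] $\displaystyle\sup_{0\le t\le T}\max_i|\ts_i(t)-u(i/N,t)|\le C(u_0,T)\,N^{-3/2}$.
\item[(b)] If $\beta\ge N^5$, then
\begin{equation}\label{eq:main}
 \E\Big[\sup_{0\le t\le T}\frac1N\sum_{i=1}^N|\sigma_i(t)-\ts_i(t)|^2\Big]\le\Big(\frac N\beta\Big)^{1/2}e^{C_0T}.
\end{equation}
\item[(c)] Let $0<p<\frac12$ and $\beta=N^\gamma$ with $\gamma\ge5$. Put $C_1=1$ and $C_2=8C_0$. If
\begin{equation}\label{eq:hyp}
 \bigg(\Big(\frac N\beta\Big)^{1-p}T+\frac{C_1}N\Big(\frac N\beta\Big)^{1-2p}\bigg)e^{C_2T}\le1,
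\end{equation}
then the left side of \eqref{eq:main} is at most $(N/\beta)^{p/2}$.
\end{enumerate}
\end{thm}

\begin{remark}
Parts (a) and (c) give \cite[Theorem 2.2]{GKMMN}. The exponents used there satisfy $\gamma\ge1+6/p>13$, so they are all covered. The solution $u$ enters only in (a).
\end{remark}

\section{From Metropolis--Hastings dynamics to the SDE system}\label{sec:SDE}

In this section $C$ and the constants in $O(\cdot)$ are deterministic and depend only on $N,\beta,m,T$. Since $\M$ is bounded, we may assume $h\le1$. The coefficients $b$ and $B$ are polynomials, so they are bounded and Lipschitz on $\M$.

\subsection{Drift and diffusion}

\begin{lemma}\label{lem:step}
The difference $\xi_n=\sigma^{n+1}-\sigma^n-hb(\sigma^n)-v^n$ between an M-H step and an Euler step satisfies
\[
 |\E_n\xi_n|\le Ch^{3/2},\qquad \E_n|\xi_n|^2\le Ch^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $x,v,y,\alpha$ be as above, and put $g=\beta\nabla H(x)=-2\eta^{-1}\Delta_Nx$. Suppose first that $|v|\le1$. Both rules in \eqref{eq:prop} give
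\[
 y_i-x_i=v_i-\tfrac12|v_i|^2x_i+O(|v|^3),
\]
so $\beta(H(y)-H(x))=g\cdot v+O(|v|^2)$. The function $s^+=\max(s,0)$ is Lipschitz, and $1\wedge e^{-s}=1-s^++O(s^2)$. Hence $\alpha=1-(g\cdot v)^++O(|v|^2)$, and
\begin{align}
 \alpha\,(y_i-x_i)&=v_i-\tfrac12|v_i|^2x_i-(g\cdot v)^+v_i+O(|v|^3),\label{eq:mean}\\
 \alpha\,|y-x-v|^2+(1-\alpha)|v|^2&=O(|v|^3).\label{eq:var}
\end{align}
These two formulas also hold for $|v|>1$, because every explicit term in them is then $O(|v|^2)$.

Now apply $\E_n$. The left sides become $\E_n[\sigma_i^{n+1}-x_i]$ and $\E_n|\sigma^{n+1}-x-v|^2$. On the right, $\E_nv=0$, $\E_n|v_i|^2=m\eta h$ and $\E_n|v|^3=O(h^{3/2})$. Moreover $s^+=\frac12(s+|s|)$, and $|g\cdot v|\,v$ is odd in $v$, so
\[
 \E_n[(g\cdot v)^+v]=\tfrac12\E_n[(g\cdot v)v]=\tfrac12\eta hP_xg=-hF(x).
\]
Thus \eqref{eq:mean} gives $\E_n[\sigma^{n+1}-x]=hb(x)+O(h^{3/2})$, which is the first bound. The second follows from \eqref{eq:var} and $|hb(x)|^2=O(h^2)$.
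\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

Summing the steps gives
\begin{equation}\label{eq:sum}
 \bs(t)=\sigma(0)+\int_0^tb(\bs)\,\df s+\int_0^tB(\bs)\,\df W+R(t),
\end{equation}
where, for $t_n\le t<t_{n+1}$,
\[
 R(t)=\sum_{k<n}\E_k\xi_k+\sum_{k<n}(\xi_k-\E_k\xi_k)-(t-t_n)b(\sigma^n)-B(\sigma^n)\big(W(t)-W(t_n)\big).
\]
We claim that $\E\sup_{t\le T}|R(t)|^2\le C\sqrt h$. Each sum has at most $T/h$ terms. By Lemma~\ref{lem:step} the first sum is $O(\sqrt h)$. The second is a martingale, so by Doob's $L^2$ inequality its maximum has mean square at most $4(T/h)Ch^{3/2}$. The third term is $O(h)$. For the last, put $\omega_n=\sup_{t_n\le t\le t_{n+1}}|W(t)-W(t_n)|$. Brownian scaling gives $\E\omega_n^4=Ch^2$, and therefore
\[
 \E\max_{n\le T/h}\omega_n^2\le\Big(\sum_{n\le T/h}\E\omega_n^4\Big)^{1/2}\le C\sqrt h .
\]
This proves the claim.

Let $\phi(t)=\E\sup_{s\le t}|\sigma(s)-\bs(s)|^2$, which is at most $4N$. Subtract \eqref{eq:sum} from the integral form of \eqref{eq:SDE}. Apply Cauchy--Schwarz to the time integral, and Doob's inequality and It\^o's isometry to the stochastic integral. Since $b$ and $B$ are Lipschitz,
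\[
 \phi(t)\le C\int_0^t\phi(s)\,\df s+C\sqrt h,\qquad t\le T.
\]
Gr\"onwall's inequality gives $\phi(T)\le C\sqrt h$. \qed

\section{From the SDE system to the deterministic PDE}\label{sec:PDE}

The Lipschitz constant of $F$ grows like $N^2$. On configurations of bounded energy, however, there is a one-sided bound that does not depend on $N$.

\begin{lemma}\label{lem:mono}
If $x,y\in\M$ and $H(x),H(y)\le K$, then
\[
 \langle x-y,F(x)-F(y)\rangle\le(K+K^2)\|x-y\|^2 .
\]
\end{lemma}

\begin{proof}
Let $a_i(x)=\frac12(|Dx_i|^2+|Dx_{i-1}|^2)$ be the energy density, so that $\frac1N\sum_ia_i(x)=H(x)$. Applying \eqref{eq:unit} to neighboring spins gives $x_i\cdot\Delta_Nx_i=-a_i(x)$. Hence $F_i(x)=\Delta_Nx_i+a_i(x)x_i$. With $e=x-y$, a second use of \eqref{eq:unit} gives
\begin{equation}\label{eq:id}
 e_i\cdot\big(F_i(x)-F_i(y)\big)=e_i\cdot\Delta_Ne_i+\tfrac12\big(a_i(x)+a_i(y)\big)|e_i|^2 .
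\end{equation}
Averaging over $i$, we obtain
\[
 \langle e,F(x)-F(y)\rangle\le-\|De\|^2+K\max_i|e_i|^2 .
\]
The maximum of a sequence is at most its mean plus its total variation, so
\[
 \max_i|e_i|^2\le\|e\|^2+\sum_i|e_{i+1}-e_i|\,(|e_{i+1}|+|e_i|)\le\|e\|^2+2\|e\|\,\|De\|.
\]
Since $2K\|e\|\,\|De\|\le\|De\|^2+K^2\|e\|^2$, it follows that
\begin{equation}\label{eq:sob}
 -\|De\|^2+K\max_i|e_i|^2\le(K+K^2)\|e\|^2 ,
\end{equation}
and the lemma is proved.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

Cauchy--Schwarz on each lattice cell gives $H(\ts(0))\le\lambda^2$. Also
\[
 \frac{\df}{\df t}H(\ts)=-2\langle\Delta_N\ts,F(\ts)\rangle=-2\|F(\ts)\|^2\le0 .
\]
Thus $H(\ts(t))\le\lambda^2$ for all $t\ge0$.

\medskip\noindent\emph{Part (a).}
Put $y_i(t)=u(i/N,t)$. Since $u$ is smooth, on $[0,T]$ we have $H(y)\le C$ and $\dot y_i=F_i(y)+O(N^{-2})$, with constants depending only on $u_0$ and $T$. Lemma~\ref{lem:mono} gives
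\[
 \frac{\df}{\df t}\|\ts-y\|^2\le C\|\ts-y\|^2+CN^{-4}.
\]
As $\ts(0)=y(0)$, Gr\"onwall's inequality yields $\max_i|\ts_i-y_i|\le\sqrt N\,\|\ts-y\|\le CN^{-3/2}$.

\medskip\noindent\emph{Part (b).}
Put $e=\sigma-\ts$ and $V=\|e\|^2$. The process $V$ is continuous, $V(0)=0$, and $V\le4$. Let
\[
 \tau=\inf\{t:V(t)\ge\sqrt\eta\,\}.
\]
The assumption $\beta\ge N^5$ says that $\sqrt\eta\le N^{-2}$. For $t\le\tau$ we therefore have
\[
 \|D\sigma\|\le\|D\ts\|+2N\|e\|\le\lambda+2 .
\]
So Lemma~\ref{lem:mono} applies up to time $\tau$ with $K=(\lambda+2)^2$. Set $L=2(K+K^2)$.

Each $P_{\sigma_i}$ has trace $m$, and $\langle e,\sigma\rangle=V/2$ by \eqref{eq:unit}. It\^o's formula therefore reads
\[
 \df V=\Big(2\langle e,F(\sigma)-F(\ts)\rangle-\frac{m\eta}2V+m\eta\Big)\df t+2\langle e,B(\sigma)\,\df W\rangle .
\]
Up to time $\tau$ the drift is at most $LV+m\eta$, so the drift of $e^{-Lt}V$ is at most $m\eta$. The stochastic integrand is bounded. Taking expectations at time $T\wedge\tau$ gives
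\[
 e^{-LT}\sqrt\eta\;\PP(\tau\le T)\le\E\big[e^{-L(T\wedge\tau)}V(T\wedge\tau)\big]\le m\eta T .
\]
If $\tau>T$, then $V\le\sqrt\eta$ on all of $[0,T]$. Consequently
\[
 \E\sup_{t\le T}V(t)\le\sqrt\eta+4\,\PP(\tau\le T)\le\sqrt\eta\,\big(1+4mTe^{LT}\big)\le\sqrt\eta\;e^{(L+4m)T}.
\]
This is \eqref{eq:main} with $C_0=L+4m$.

\medskip\noindent\emph{Part (c).}
Since $\eta\le1/N$, condition \eqref{eq:hyp} implies $e^{8C_0T}\le N\eta^{2p-1}\le\eta^{-2}$. The right side of \eqref{eq:main} is then at most $\eta^{1/2}\eta^{-1/4}=\eta^{1/4}\le\eta^{p/2}$. \qed

\begin{remark}
On a $d$-dimensional lattice, with coupling constant $N^{2-d}$ in \eqref{eq:H} and $\eta=N^d/\beta$, the proof of Theorem~\ref{thm:1} is unchanged. The inequality \eqref{eq:sob} is special to $d=1$, but (b) does not need it if one has the gradient bound used in \cite{GKMMN}. Suppose that $N|\ts_i-\ts_j|\le\Lambda$ for neighboring sites on $[0,T]$, and that $\sqrt\eta\le N^{-d-2}$. Up to time $T\wedge\tau$ we have $|e_i|^2\le N^dV\le N^{-2}$, so both energy densities in \eqref{eq:id} are at most $d(\Lambda+2)^2$. The proof of (b) then applies with $L=2d(\Lambda+2)^2$.
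\end{remark}

\section{Conclusion}\label{sec:conc}

The Langevin limit follows from the symmetry of the proposal, and the heat flow limit follows from the identity \eqref{eq:id}. By the triangle inequality, the two theorems give
\[
 \lim_{N\to\infty}\ \limsup_{h\to0}\ \E\Big[\sup_{t\le T}\frac1N\sum_{i=1}^N|\bs_i(t)-u(i/N,t)|^2\Big]=0
\]
for every $T>0$ when $\beta=N^\gamma$ and $\gamma\ge5$. The appendix extends this to all $\gamma>1$, which includes the value $\gamma=3/2$ tested numerically in \cite{GKMMN}. As in that paper, the constant in Theorem~\ref{thm:1} depends on $N$. We do not address the joint scaling $h=N^{-4}$ used in its simulations.

\appendix

\section{Every exponent \texorpdfstring{$\gamma>1$}{greater than one}}\label{app}

Using \eqref{eq:id} site by site, with a higher power of the error, controls all the spins at once.

\begin{proposition}
Let $\sigma,\ts$ be as in Theorem~\ref{thm:2}, with $\beta=N^\gamma$ and $\gamma>1$. There is $C=C(\gamma,\lambda,m)$ such that, for all $N$ and $T$,
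\[
 \E\Big[\sup_{t\le T}\max_i|\sigma_i(t)-\ts_i(t)|^2\Big]\le5\sqrt\eta\;e^{CT}.
\]
\end{proposition}

\begin{proof}
Put $e=\sigma-\ts$ and $z_i=|e_i|^2$. Let $\tau$ be the first time at which $\max_iz_i\ge\sqrt\eta$, so that $z_i\le1$ up to time $\tau$. The formula defining $a_i$ makes sense for any lattice function, and
\[
 2e_i\cdot\Delta_Ne_i=\Delta_Nz_i-2a_i(e),\qquad a_i(\sigma)\le2a_i(\ts)+2a_i(e).
\]
By It\^o's formula and \eqref{eq:id}, the drift of $z_i$ up to time $\tau$ is therefore at most
\[
 \Delta_Nz_i+3a_i(\ts)z_i+m\eta .
\]
Its quadratic variation grows at rate at most $4\eta z_i$.

Fix an integer $q\ge1+2/(\gamma-1)$, so that $q\ge2$ and $N\eta^{q/2}\le\sqrt\eta$. Put $f_i=z_i^{q/2}$ and $Z=\|f\|^2=\frac1N\sum_iz_i^q$. Using $H(\ts)\le\lambda^2$, the drift of $Z$ up to time $\tau$ is at most
\begin{equation}\label{eq:Z}
 -q\langle D(z^{q-1}),Dz\rangle+3q\lambda^2\max_if_i^2+q(m+2q-2)\frac\eta N\sum_iz_i^{q-1}.
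\end{equation}
For $r,s\ge0$, Cauchy--Schwarz gives the Stroock--Varopoulos inequality
\[
 (s^{q/2}-r^{q/2})^2=\frac{q^2}4\Big(\int_r^s\rho^{q/2-1}\df\rho\Big)^2\le\frac{q^2}{4(q-1)}(s-r)(s^{q-1}-r^{q-1}).
\]
Hence the first term of \eqref{eq:Z} is at most $-\|Df\|^2$. Inequality \eqref{eq:sob} holds for any lattice function, and we apply it to $f$ with $K=3q\lambda^2$. Together with $\eta z_i^{q-1}\le z_i^q+\eta^q$, it bounds \eqref{eq:Z} by $C(Z+\eta^q)$.

It follows that $e^{-Ct}(Z+\eta^q)$, stopped at $\tau$, is a nonnegative supermartingale starting from $\eta^q$. On $\{\tau\le T\}$ we have $Z(\tau)\ge\eta^{q/2}/N$. Thus
\[
 \PP(\tau\le T)\le N\eta^{q/2}e^{CT}\le\sqrt\eta\;e^{CT}.
\]
The expectation in the statement is at most $\sqrt\eta+4\,\PP(\tau\le T)$, which completes the proof.
\end{proof}

In particular, Theorem~\ref{thm:2}(c) holds for every $\gamma>1$ if one takes $C_1=5^k$ and $C_2=kC$ with $k=4\gamma/(\gamma-1)$. Indeed, \eqref{eq:hyp} then gives $(5e^{CT})^k\le N/\eta=\eta^{-k/4}$, so that $5\sqrt\eta\,e^{CT}\le\eta^{1/4}\le\eta^{p/2}$.

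\end{document}
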